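\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\one}{\langle\mathbf{1}|}
\newcommand{\ep}{\varepsilon}
\begin{document}
\sloppy

\title{Exact Recovery of Nanosecond Energy Transfer Dynamics from Single-Molecule Photon Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photon correlations from a dye pair coupled by fluorescence resonance energy transfer (FRET) are usually interpreted by fitting a stochastic model of the transfer rate. We solve the inverse problem without such a model. For any bounded stationary rate, however fast, the $n$-time moments are explicit linear functionals of the photon correlations of order at most $3n$, taken at one constant laser power. For generic dye constants order $2n-1$ is insufficient, and $2n$ is the exact threshold when singlet--singlet annihilation is as fast as transfer. The photons thus fix the whole probability law of the rate. If the rate fluctuates and the acceptor has some direct excitation, they also fix all dye constants and detection efficiencies. No finite order, however, can establish that the dynamics is of Ornstein--Uhlenbeck type.
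\end{abstract}

\section{Introduction}

Single-molecule fluorescence gives access to motions of proteins and nucleic acids that last only nanoseconds. In a FRET experiment the molecule carries two dyes. A laser excites the donor, which either decays by itself or hands its energy to the acceptor. According to F\"orster~\cite{foerster}, the transfer rate falls off as the sixth power of the distance between the dyes, so the motion of the molecule is imprinted on the colours and arrival times of the photons.

This imprint is easy to read only when the motion is slow. Each dye stores an excitation for some nanoseconds, and an excited acceptor blocks further transfer. When the distance changes on the same time scale, the light is a nonlinear functional of its history, and the photons do not form a Poisson stream even for a given history.

Haas and Steinberg~\cite{haas} proposed to study chain motion through intensity fluctuations, and Wang and Makarov~\cite{wangmakarov} developed the theory for polypeptides. Berglund et al.~\cite{berglund} measured photon pair correlations of single dye pairs and described them by a four-state master equation. Ariunbold et al.~\cite{ariunbold} linearized the F\"orster law, inserted an Ornstein--Uhlenbeck (OU) rate in that equation, and found by simulation that the pair correlations resemble the measured ones. Nettels, Gopich and co-workers~\cite{nettels07,gopich09} made the analysis quantitative for diffusion in a potential of mean force. Bayesian methods now infer Markov models with photophysics included~\cite{saurabh}, or whole free energy landscapes~\cite{briand}. Model-free correlation functions have been obtained from photon colours by Terterov et al.~\cite{terterov} and, under pulsed excitation, from lifetimes~\cite{yangxie}. These signals follow the instantaneous distance only if it changes little during an optical cycle. Recent work on inferring irreversibility from photons assumes Poisson emission~\cite{gingrich,cheng}, while general identification theorems for emitters~\cite{huebener,guta} concern finite-dimensional Markov systems. To our knowledge it has remained open whether the photons determine an arbitrary stationary FRET dynamics, and how many of them must be correlated to obtain a given moment.

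Here we prove that they do determine it, and that the number of photons needed for an $n$-time moment lies between $2n$ and $3n$. We assume no Gaussian or Markov property, detailed balance, weak excitation or separation of time scales. Our method is related to that of Wang et al.~\cite{wangliu} and Wu et al.~\cite{wu}, who extract bath correlations from sequences of short probes of a controlled sensor. A continuously illuminated dye pair offers no such control, and we build the probe from the photon record alone. Section 2 sets up the model and constructs the probe, together with a perturbation of the rate that one photon cannot detect. Section 3 derives the inversion formula and the limits on it, and section 4 concludes.

\section{Theory}

We use the master equation of Refs.~\cite{berglund,ariunbold}. The donor and the acceptor decay at rates $\Gamma_1,\Gamma_2>0$ and are excited at constant rates $a=\Gamma_3>0$ and $b=\Gamma_4\ge0$. The transfer rate is
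\begin{equation}
k(t)=\Gamma_5(t)=\Gamma_1\,[R_0/r(t)]^6 ,
\end{equation}
with $r$ the distance and $R_0$ the F\"orster radius. We also allow singlet--singlet annihilation~\cite{nettels15}, in which an excited acceptor quenches the donor at the rate $\chi k$, $\chi\ge0$. The model of Ref.~\cite{ariunbold} has $\chi=0$. We abbreviate
\[
\alpha=a+\Gamma_1,\qquad \beta=b+\Gamma_2,\qquad \eta=1-\chi .
\]
The populations of the states $00,10,01,11$, where the first digit refers to the donor, obey $\dot p=L(k(t))p$ with
\begin{equation}\label{L}
L(k)=\begin{pmatrix}
-a-b&\Gamma_1&\Gamma_2&0\\
a&-\Gamma_1-b-k&0&\Gamma_2\\
b&k&-a-\Gamma_2&\Gamma_1+\chi k\\
0&b&a&-\Gamma_1-\Gamma_2-\chi k
\end{pmatrix}.
\end{equation}

As in Ref.~\cite{ariunbold}, the dyes do not act back on the motion, and $0\le k(t)\le\Gamma_H$ for some finite $\Gamma_H>0$. Otherwise $k$ is any measurable, strictly stationary process. With $\E$ the average over its realizations, put
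\begin{equation}
\omega(\ep)=\sup_{|s|\le\ep}\E|k(s)-k(0)| .
\end{equation}
Stationarity gives $\E|k(s)-k(0)|=\E\int_0^1|k(t+s)-k(t)|\,dt$. Since translation is continuous in $L^1$, $\omega(\ep)\to0$ as $\ep\to0$. Also $\omega(m\ep)\le m\,\omega(\ep)$ for positive integers $m$.

Let $U(t,s)$ be the propagator for one realization and $\one=(1,1,1,1)$. The matrix $U$ is stochastic, so that
\begin{equation}\label{trace}
\one U(t,s)=\one .
\end{equation}
Every state reaches $00$ in unit time with a probability bounded below independently of the realization. Hence the initial state is forgotten uniformly, and starting in the remote past defines the stationary populations $p(t)$. Emission by the donor and by the acceptor is described by
\[
J_1=\ket{00}\bra{10}+\ket{01}\bra{11},\qquad
J_2=\ket{00}\bra{01}+\ket{10}\bra{11}.
\]
The photon correlation functions of order $N$ are, for $t_1\le\dots\le t_N$,
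\begin{equation}\label{G}
G_{i_1\dots i_N}(t_1,\dots,t_N)=\E\,\one J_{i_N}U(t_N,t_{N-1})\cdots U(t_2,t_1)J_{i_1}p(t_1).
\end{equation}
The detected coincidence rates are $q_{i_1}\cdots q_{i_N}G_{i_1\dots i_N}$, where $q_i>0$ is $\Gamma_i$ times the probability that a decay is detected. For now the constants $\Gamma_1,\Gamma_2,a,b,\chi,q_1,q_2$ are taken as known. Throughout, $\ep\le1$, and the constants in $O(\cdot)$ do not depend on the realization or on the law of $k$.

Differentiating Eq.~(\ref{G}) with respect to a photon time replaces $J_i$ by the commutator $K_i(k)=[J_i,L(k)]$. We call a linear combination of $1,J_1,J_2,K_1,K_2$ with constant coefficients an \emph{insertion}. Each insertion $M$ is affine in $k$. Its average over a time bin $I=[s,s+\ep]$ is
\begin{equation}\label{bin}
M^I=\frac1\ep\int_I U(s+\ep,t)\,M(k(t))\,U(t,s)\,dt .
\end{equation}
For $M=K_i$ the integrand is a total derivative, and
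\[
K_i^I=[J_iU(s+\ep,s)-U(s+\ep,s)J_i]/\ep .
\]
Consider a chain like Eq.~(\ref{G}) with $N$ insertions averaged over non-overlapping bins. It is a known linear combination of correlation functions of order at most $N$, averaged over bins or evaluated at bin edges, with coefficients $O(\ep^{-N})$. Letting $\ep\to0$ and using $\omega(\ep)\to0$, we see that these functions also determine every chain with $N$ insertions at sharp, possibly coincident, times.

We look for a combination of insertions that turns $\one$ into $k\one$. By Eq.~(\ref{trace}), such a probe reports $k$ whatever the state of the dyes, so that it does not matter how earlier probes have disturbed them. Two useful insertions are
\[
Q=K_1+a+(\Gamma_1-a)J_1,\qquad S=K_2-b+(\Gamma_2-b)J_2 .
\]
From Eq.~(\ref{L}) one finds
\begin{equation}\label{QS}
Q=\begin{pmatrix}2a&-k&0&0\\0&0&0&0\\0&0&2a&-\chi k\\0&0&0&0\end{pmatrix},\qquad
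S=\begin{pmatrix}0&k&0&\chi k\\0&0&0&\eta k\\0&0&-2b&-k\\0&0&0&-2b\end{pmatrix}.
\end{equation}
The insertion $F=S+2bJ_2$ measures the transfer flux:
\begin{equation}\label{F}
\one F=k\bra{10},\qquad \one F(1+J_2)=k\bigl(\bra{10}+\bra{11}\bigr).
\end{equation}
This takes care of the states with an excited donor. To reach the other two, define
\[
X=\frac1{2a^2}\Bigl[1+J_2+\frac{S}{2(a+b)}\Bigr],\qquad
Y=\frac1{2a^2}\Bigl[J_2+\frac{S+2b-2a\chi J_2}{2(a+b)}\Bigr]
\]
and $W(k',k)=Q(k')X(k)+S(k')Y(k)$. The rows $10$ and $11$ of $Q$ vanish, those of $S$ are multiples of $\bra{11}$, and $\bra{11}Y=0$. Therefore
\begin{equation}\label{null}
\bra{10}W(k',k)=\bra{11}W(k',k)=0\qquad\hbox{for all }k,k'.
\end{equation}
For $k'=k$, Eq.~(\ref{QS}) gives
\begin{align*}
2a^2\bra{00}QX&=2a\bigl(\bra{00}+\bra{01}\bigr)-k\bra{10}-k\bra{11}\\
&\qquad+\frac{2ak\bra{10}+(2a\chi k-\eta k^2)\bra{11}}{2(a+b)},\\
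2a^2\bra{00}SY&=k\bra{11}+\frac{2bk\bra{10}-(2a\chi k-\eta k^2)\bra{11}}{2(a+b)} .
\end{align*}
All terms containing $k$ cancel in the sum. With Eq.~(\ref{null}) we get $\bra{10}LW=a\bra{00}W=\bra{00}+\bra{01}$, and hence the key identity
\begin{equation}\label{key}
\one\,\bigl[F(1+J_2)+FLW\bigr]=k\,\one .
\end{equation}

The factor $L$ is not an insertion, but it can be produced by delaying the last photon. Some care is needed, because $k(t)$ need not be differentiable. Divide $[t,t+4\ep]$ into four equal bins. Write $M^{(j)}$, $U^{(j)}$ and $k_j$ for the average (\ref{bin}), the propagator and the mean rate in bin $j$. Our probe, which involves at most three photons, is
\begin{gather}
P_\ep(t)=U^{(4)}U^{(3)}F^{(2)}(1+J_2)^{(1)}+\ep^{-1}\Delta_\ep W_\ep ,\label{probe}\\
\Delta_\ep=F^{(4)}U^{(3)}-U^{(4)}F^{(3)},\qquad
W_\ep=Q^{(2)}X^{(1)}+S^{(2)}Y^{(1)} .\nonumber
\end{gather}
Let $k=k(t)$ and $\Omega=\ep^{-1}\int_t^{t+4\ep}|k(s)-k|\,ds$. Then $|k_j-k|\le\Omega$ and $\E\Omega\le16\,\omega(\ep)$. Since $M^{(j)}=M(k_j)+O(\ep)$, we have
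\[
W_\ep=W(k_2,k_1)+O(\ep)=W(k,k)+O(\ep+\Omega).
\]
By Eq.~(\ref{null}), the rows $\bra{10}W_\ep$ and $\bra{11}W_\ep$ are $O(\ep)$. Moreover $\Delta_\ep=S(k_4)-S(k_3)+O(\ep)$, and every row of $S(k_4)-S(k_3)$ is a combination of $\bra{10}$ and $\bra{11}$. Thus $\Delta_\ep W_\ep=O(\ep)$, and the probe stays bounded.

Next put $t'=t+2\ep$. In bins 3 and 4 we have $U(s,t')=1+(s-t')L(k)+O(\ep^2+\ep\Omega)$, so Eqs.~(\ref{trace}) and (\ref{F}) give
\begin{align*}
\one\Delta_\ep&=\frac1\ep\Bigl(\int_{t'+\ep}^{t'+2\ep}-\int_{t'}^{t'+\ep}\Bigr)k(s)\bra{10}U(s,t')\,ds\\
&=(k_4-k_3)\bra{10}+\ep k\bra{10}L(k)+O(\ep^2+\ep\Omega).
\end{align*}
After multiplication by $W_\ep/\ep$ the first term is $O(\Omega)$, and the second is $\one FLW+O(\ep+\Omega)$. With Eq.~(\ref{key}) we obtain, for every realization,
\begin{equation}\label{est}
P_\ep(t)=O(1),\qquad \one P_\ep(t)=k(t)\one+O(\ep+\Omega).
\end{equation}

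We now prepare the opposite statement, that one photon cannot make such a probe. Here we assume
\begin{equation}\label{generic}
\chi>0,\qquad\hbox{or}\qquad \chi=0,\quad\alpha\ne\beta,\quad a\Gamma_2\ne b\Gamma_1 .
\end{equation}
This holds for the values $\Gamma_1=\Gamma_2=a=1$, $b=0.1$ of Ref.~\cite{ariunbold}. On the invariant subspace $Z=\{x:\one x=0\}$ the characteristic polynomial of $L(k)$ is
\begin{gather*}
(z+\alpha)(z+\beta)(z+\alpha+\beta)+k\,c(z)+\chi k^2(z+a+\beta),\\
c(z)=(z+\beta)\,[z+\alpha+\beta-\eta b+\chi(z+\alpha)]+a(z+\alpha).
\end{gather*}
Under (\ref{generic}) no root is independent of $k$. For $\chi=0$ the values of $c$ at $-\alpha$, $-\beta$ and $-\alpha-\beta$ are $(\beta-\alpha)\Gamma_2$, $a(\alpha-\beta)$ and $b\Gamma_1-a\Gamma_2$, none of which vanishes. For $\chi>0$ a constant root would have to be $-a-\beta=-\alpha$, where $c=-a(\Gamma_2+\chi b)\ne0$.

It follows that zero lies in the affine hull of the matrices $e^{L(k)}|_Z$, $0\le k\le\Gamma_H$. Otherwise a linear functional would equal 1 on all of them. On some interval this reads $\sum_j c_j(k)e^{z_j(k)}=1$, with algebraic functions $c_j$ and nonconstant algebraic functions $z_j$. But exponentials of algebraic functions with nonconstant differences are linearly independent over the algebraic functions. (We recall the classical argument. Divide a shortest relation by its first term and differentiate. The new relation is shorter and so trivial, which makes $e^f$ algebraic for some nonconstant algebraic $f$. This is impossible at a pole of $f$.)

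By a \emph{mixture} we mean a finite formal combination, with real coefficients of either sign, of piecewise constant paths of equal duration with values in $[0,\Gamma_H]$. Propagators and other functionals of the path are extended to mixtures linearly. The sum of the coefficients, which we call the weight, equals each column sum of the propagator. We have just found a mixture $\sigma_0$ of unit duration and weight 1 whose propagator vanishes on $Z$. That propagator has the form $y\one$, so $\sigma_0$ erases the state of the dyes.

Consider all vectors $x$ for which $x\one$ is the propagator of a mixture. Prefixing any path leaves such a propagator unchanged, so durations can be made equal and these vectors form a linear space. The space contains $y$ and is invariant under every $e^{tL(k)}$, $t\ge0$. It therefore contains the stationary state $\pi(k)$ of each $L(k)$, $0\le k\le\Gamma_H$. By choosing a basis we obtain a linear map $x\mapsto\Phi(x)$ to mixtures of a common duration with propagator $x\one$.

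The components of $\pi(k)$ are rational in $k$ and bounded for all $k\ge0$, so no linear combination of them equals $k$ on an interval. Hence there are finitely many levels $\kappa_j\in[0,\Gamma_H]$ and real numbers $w_j$ with
\begin{equation}\label{w}
\sum_jw_j\pi(\kappa_j)=0,\qquad \sum_jw_j\kappa_j=1 .
\end{equation}
In particular $\sum_jw_j=0$. Define a mixture of three consecutive stages,
\begin{equation}\label{sigma}
\sigma=\sum_jw_j\,\bigl[\,\Phi(\pi(\kappa_j)),\ \hbox{then }k=\kappa_j\hbox{ for unit time},\ \hbox{then }\sigma_0\,\bigr].
\end{equation}
\emph{Its propagator vanishes, and still vanishes if one $J_i$ is inserted at any time.} There are three cases. If there is no photon, or it falls in the last stage, the first two stages sum to $\sum_jw_j\pi(\kappa_j)\one=0$. A photon in the middle stage gives $y\one J_i\sum_jw_j\pi(\kappa_j)\one=0$. For a photon in the first stage, the later stages give $y\one$ for every $j$, and $\sum_jw_j\Phi(\pi(\kappa_j))=\Phi(0)=0$. On the other hand, by Eq.~(\ref{w}) the value of the functional $k(t)$ on $\sigma$ is 1 in the middle stage and 0 in the other two.

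\section{Results and discussions}

Our main result is the inversion formula. For $t_1\le\dots\le t_n$ put $s_j=t_j+4(j-1)\ep$ and
\begin{equation}\label{filter}
\mathcal M_\ep=\E\,\one P_\ep(s_n)\,U(s_n,s_{n-1}+4\ep)\,P_\ep(s_{n-1})\cdots P_\ep(s_1)\,p(s_1).
\end{equation}
By Eqs.~(\ref{bin}) and (\ref{probe}), this is an explicit finite-difference expression in the photon correlations of order at most $3n$. \emph{For every stationary rate with values in $[0,\Gamma_H]$,}
\begin{equation}\label{main}
\bigl|\,\E[k(t_1)\cdots k(t_n)]-\mathcal M_\ep\,\bigr|\le C_n\,[\ep+\omega(\ep)]\ \longrightarrow\ 0\qquad(\ep\to0),
\end{equation}
\emph{where $C_n$ depends only on $n$, $\Gamma_H$ and the constants in Eq.~(\ref{L}).} To prove this, replace $\one P_\ep(s_n)$ by $k(s_n)\one$. All remaining factors are bounded, so by Eq.~(\ref{est}) the mean error is $O(\ep+\omega(\ep))$. The next propagator drops out by Eq.~(\ref{trace}), and we repeat the step. After $n$ steps we are left with $\E[k(s_1)\cdots k(s_n)]$, since $\one p=1$. Moving each $s_j$ back to $t_j$ costs another $O(\omega(\ep))$.

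The inversion is also continuous in the data. The coefficients in $\mathcal M_\ep$ are $O(\ep^{-4n})$, so a uniform error $\delta\le1$ in the functions $G$ adds $O(\delta\ep^{-4n})$ to Eq.~(\ref{main}). If $\omega(\ep)\le{\rm const}\cdot\ep^\nu$ with $0<\nu\le1$, the choice $\ep=\delta^{1/(4n+\nu)}$ gives a total error of order $\delta^{\nu/(4n+\nu)}$. A Lipschitz function of an OU coordinate satisfies this with $\nu=1/2$.

\emph{For $\chi=1$, order $2n$ suffices.} In this case the insertion $F'=2a(1-J_1)-Q$ satisfies $\one F'=k(\bra{10}+\bra{11})$, and Eqs.~(\ref{L}) and (\ref{QS}) give
\begin{align*}
\one F'LQ&=2a^2k\bigl(\bra{00}+\bra{01}\bigr)-ak^2\bigl(\bra{10}+\bra{11}\bigr),\\
\one FLS&=ak^2\bigl(\bra{10}+\bra{11}\bigr)-2b\Gamma_2k\bra{11}.
\end{align*}
Consequently
\begin{equation}\label{key2}
\one\Bigl[F'+\frac{b\Gamma_2}{a^2}(F'-F)+\frac{F'LQ+FLS}{2a^2}\Bigr]=k\one .
\end{equation}
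Now $\one F'(k')Q(k)=\one F(k')S(k)=0$ for all $k,k'$. We may therefore replace $L$ by $U(t+\ep,t)/\ep$, with its neighbours inserted at the sharp times $t+\ep$ and $t$. The other terms are inserted at $t$ and followed by $U(t+\ep,t)$. The result is a two-photon probe that turns $\one$ into $k(t)\one+O(\ep+\Omega+|k(t+\ep)-k(t)|)$ and is bounded for fixed $\ep$. Place $n$ such probes at distinct times and shrink them one at a time, the latest first. The argument for Eq.~(\ref{main}) gives the moment as an iterated limit. Coincident times follow by continuity.

For $n=1$ and $\chi=1$ this is a sum rule for the ordinary autocorrelations. Note that $F'=a-\alpha J_1-K_1$ and $F=K_2+\beta J_2-b$, and that $K_i$ acts as $\partial=d/d\tau$ on the later photon and as $-\partial$ on the earlier one. Then
\begin{align}
\E k={}&a-\alpha G_1+\frac{b\Gamma_2}{a^2}\,(a+b-\alpha G_1-\beta G_2)\nonumber\\
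&+\frac{1}{2a^2}\,\partial\Bigl[(\partial+\alpha)(\partial+a-\Gamma_1)G_{11}
-(\partial+\beta)(\partial+b-\Gamma_2)G_{22}\Bigr]_{\tau=0+} .
\end{align}
The two intensities and the shapes of the two antibunching dips thus give the mean of $r^{-6}$, whatever the dynamics.

We next drop the assumption that the constants are known. \emph{Among models with $b>0$ and ${\rm Var}\,k>0$, the detected coincidence rates of order at most four determine $\Gamma_1,\Gamma_2,a,b,\chi,q_1,q_2$.} At the outset only $q_iJ_i$ and $q_iK_i$ can be inserted. A donor--acceptor coincidence inserts $J_1J_2=\ket{00}\bra{11}$ and has the rate $H=q_1q_2\E p_{11}$. Since $a,b>0$, we have $p_{11}>0$ in every realization. We write $\E_*f=\E[fp_{11}]/\E p_{11}$.

Because $K_1\ket{00}=a\ket{00}$ and $K_2\ket{00}=b\ket{00}$, inserting $q_iK_i$ just after the coincidence and dividing by $H$ gives $q_1a$ and $q_2b$. We can now insert $q_1A$ and $q_2B$, where $A=K_1-a$ and $B=K_2-b$. From Eq.~(\ref{QS}),
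\begin{gather*}
\one BJ_1=-\beta\bra{11},\qquad \one AJ_2=-(\alpha+k)\bra{11},\\
\one J_1B=(\eta k-\beta)\bra{11},\qquad BJ_2=k\ket{00}\bra{11},\\
\one(B+\beta J_2)B=k(\eta k+b-\Gamma_2)\bra{11}.
\end{gather*}
Dividing the corresponding data by $H$ and putting $\rho=q_2/q_1$, we obtain in turn
\begin{equation}\label{list}
\beta,\qquad \alpha+\E_*k,\qquad \eta\,\E_*k,\qquad \rho\,\E_*k,\qquad \rho\,\E_*[k(\eta k+b-\Gamma_2)] .
\end{equation}
Finally insert $q_2^2BJ_2$ at time 0, and either $-q_1q_2AJ_2$ or $q_2^2BJ_2$ at time $\tau$. We have $\bra{11}U(\tau,0)\ket{00}=ab\tau^2+O(\tau^3)$. After division by $(q_1a)(q_2b)H\tau^2$, these four-photon data therefore tend to $\rho\E_*[(\alpha+k)k]$ and $\rho^2\E_*k^2$ as $\tau\to0$. Together with (\ref{list}) they give $\rho\,{\rm Var}_*k$ and $\rho^2{\rm Var}_*k$. The variance is positive, so we know $\rho$, and hence $\E_*k>0$ and $\E_*k^2$. The list (\ref{list}) then yields $\alpha$, $\eta$ and $b-\Gamma_2$. With $\beta=b+\Gamma_2$ we get $b$ and $\Gamma_2$, and then successively $q_2$, $q_1$, $a$ and $\Gamma_1$.

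Bounded random variables are determined in law by their joint moments. Equation~(\ref{main}) therefore implies that \emph{the photon correlations at one laser power determine all finite-dimensional distributions of $k(t)$, and hence of $r(t)/R_0$. If $b>0$ and the rate fluctuates, no calibration is needed.} In particular they determine the distance distribution and the two-time propagator, and they decide whether the motion is Markovian, Gaussian or reversible.

This uniqueness survives two common imperfections. First, let each channel have an independent Poisson background of unknown constant rate. Since $J_i^2=0$, the squared total count rate minus the zero-delay autocorrelation equals $(q_iG_i)^2$. This fixes the background, which can then be subtracted order by order. Second, independent timing errors with a known density convolve the bounded correlation functions with a product of such densities. By Wiener's theorem~\cite{rudin}, the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1$. For such a response, a Gaussian one for instance, the convolution is injective.

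We turn to the lower bound. \emph{Under condition (\ref{generic}), for every $n$ there are two stationary rates with values in $[0,\Gamma_H]$ whose photon correlations agree at all times up to order $2n-1$, but whose $n$-time moments differ.} The construction adapts Bernstein's parity example of variables that are pairwise, but not jointly, independent. Let $T$ be the duration of the mixture (\ref{sigma}). Write $\sigma=\|\sigma\|\,h\mu$, where $\|\sigma\|$ is the sum of the absolute coefficients, $\mu$ is a probability distribution on paths, and $h=\pm1$. Since $\sigma$ has weight zero, $h$ has mean zero under $\mu$. Divide time into cells of length $T$, grouped into independent blocks of $n$ cells. The two processes have the block laws
\begin{equation}\label{blocks}
\mu^{\otimes n}\qquad\hbox{and}\qquad(1+h_1\cdots h_n)\,\mu^{\otimes n}.
\end{equation}
Both are made stationary by a shift distributed uniformly over one block.

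For a fixed shift, start Eq.~(\ref{G}) at a remote block boundary. The average factorizes into a product of block matrices. The laws (\ref{blocks}) differ by $(\sigma/\|\sigma\|)^{\otimes n}$, so each block matrix changes by a product of $n$ cell matrices evaluated on $\sigma/\|\sigma\|$. With at most $2n-1$ photons, every block has a cell containing at most one, and the matrix of this cell vanishes. The correlations are therefore identical.

Now consider $\E[k(T)k(2T)\cdots k(nT)]$. If these times straddle two blocks, each block has an unsampled cell, and the two processes agree because $h$ has mean zero. If they lie in one block, the difference is $\|\sigma\|^{-n}$ when they fall in the middle stages of their cells, and zero otherwise. After averaging over the shift, the moments differ by $\|\sigma\|^{-n}/(nT)>0$, as claimed.

These results show what photon data can say about the OU description of Ref.~\cite{ariunbold}. Its covariance $D\lambda e^{-\lambda|\tau|}$ no longer has to be postulated. Equation~(\ref{main}) with $n=1,2$ measures the covariance of the rate, and so gives $D$ and $\lambda$ if it is exponential. By the lower bound with $n=2$, however, pair and triple correlations together do not determine this covariance in general.

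The OU model itself has indistinguishable rivals at every finite order. Let $k=f(x(t))$, where $x$ is a stationary OU process and $f$ is continuous and nonconstant with values in $[0,\Gamma_H]$. This includes the linearized and the full F\"orster law, clipped to that range. \emph{For every $N$ there is a stationary rate with a different law and exactly the same photon correlations up to order $N$.}

To see this, condition on $x$ at the integers, which makes the unit cells independent bridges. In each cell let $\phi=\int k\,dt$, and subtract from $\phi$ its conditional least-squares projection on the sixteen entries of the cell propagator $U$. The remainder is not almost surely zero. Indeed, with positive probability the rate comes arbitrarily close in $L^1$ to any constant in the range of $f$. A zero remainder would make $k$ a linear function of $e^{L(k)}$ on an interval, and by analyticity for all $k\ge0$, although these matrices are bounded. Dividing the remainder by a positive function of the end points gives a variable $h$ with
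\[
|h|\le1,\qquad \E[hU\mid{\rm ends}]=0,\qquad \E[h\phi\mid{\rm ends}]>0 .
\]
Its conditional mean is zero by Eq.~(\ref{trace}). Keep the law of the end points, and reweight each block of $N+1$ bridges by $1+h_1\cdots h_{N+1}$. With at most $N$ photons every block has an empty cell, so the correlations do not change, while $\E[\phi_1\cdots\phi_{N+1}]$ strictly increases. A uniform shift over one block restores stationarity. It cannot restore the original law. That law is ergodic under the shift by $N+1$, so if it were an average of laws invariant under this shift, almost all of them would equal it. The unshifted reweighted law would then equal it too, a contradiction.

\section{Conclusions}

We have solved the inverse problem for the four-state FRET master equation with an arbitrary bounded stationary transfer rate. A three-photon combination reads the rate independently of the state of the dyes, and $n$ such combinations give its $n$-time moment. The photon stream at one laser power therefore determines the complete law of the dynamics. For a fluctuating rate with direct acceptor excitation it also calibrates itself. Under condition (\ref{generic}), the smallest photon order that determines all $n$-time moments lies between $2n$ and $3n$, and it equals $2n$ for $\chi=1$. Its exact value for $\chi\ne1$ remains open.

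These are statements about exact correlation functions in a model without triplet states or bleaching. Multi-photon coincidences are rare and the finite differences amplify noise, so we do not claim an efficient estimator at present count rates. Fits of pair correlations remain useful for estimating the parameters of an OU description, but agreement up to any finite order cannot establish that description.

\begin{thebibliography}{99}
\bibitem{foerster} Th. F\"orster, Ann. Phys. (Leipzig) {\bf 437}, 55 (1948).
\bibitem{haas} E. Haas and I.Z. Steinberg, Biophys. J. {\bf 46}, 429 (1984).
\bibitem{wangmakarov} Z. Wang and D.E. Makarov, J. Phys. Chem. B {\bf 107}, 5617 (2003).
\bibitem{berglund} A.J. Berglund, A.C. Doherty and H. Mabuchi, Phys. Rev. Lett. {\bf 89}, 068101 (2002).
\bibitem{ariunbold} G.O. Ariunbold, G.S. Agarwal, Z. Wang, M.O. Scully and H. Walther, \emph{Nanosecond dynamics of single-molecule fluorescence resonance energy transfer}, arXiv:quant-ph/0401140 (2004).
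\bibitem{nettels07} D. Nettels, I.V. Gopich, A. Hoffmann and B. Schuler, Proc. Natl. Acad. Sci. USA {\bf 104}, 2655 (2007).
\bibitem{gopich09} I.V. Gopich, D. Nettels, B. Schuler and A. Szabo, J. Chem. Phys. {\bf 131}, 095102 (2009).
\bibitem{saurabh} A. Saurabh, M. Fazel, M. Safar, I. Sgouralis and S. Press\'e, \emph{Single photon smFRET. I}, bioRxiv 2022.07.20.500887 (2022).
\bibitem{briand} E. Briand and H. Grubm\"uller, arXiv:2611.24678 (2026).
\bibitem{terterov} I. Terterov et al., Nat. Commun. {\bf 16}, 5537 (2025).
\bibitem{yangxie} H. Yang and X.S. Xie, J. Chem. Phys. {\bf 117}, 10965 (2002).
\bibitem{gingrich} T.R. Gingrich, O.A. Igoshin, A.B. Kolomeisky and D.E. Makarov, arXiv:2606.23619 (2026).
\bibitem{cheng} Y. Cheng, R. Bao and Z. Hou, arXiv:2604.25749 (2026).
\bibitem{huebener} R. H\"ubener, A. Mari and J. Eisert, Phys. Rev. Lett. {\bf 110}, 040401 (2013).
\bibitem{guta} M. Gu\c{t}\u{a} and J. Kiukas, arXiv:1402.3535 (2014).
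\bibitem{wangliu} P. Wang, C. Chen, X. Peng, J. Wrachtrup and R.-B. Liu, Phys. Rev. Lett. {\bf 123}, 050603 (2019).
\bibitem{wu} Z. Wu et al., arXiv:2206.05883 (2022).
\bibitem{nettels15} D. Nettels et al., Phys. Chem. Chem. Phys. {\bf 17}, 32304 (2015).
\bibitem{rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed. (McGraw-Hill, New York, 1991), Chap.~9.
\end{thebibliography}

\end{document}
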